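\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm,times}
\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\bra}[1]{\langle#1\vert}
\newcommand{\proj}[1]{\vert#1\rangle\langle#1\vert}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\EOF}{\mathrm{EOF}}
\newcommand{\EC}{\mathrm{EC}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Entanglement Revivals as a Complete Test of Non-Markovian Quantum Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{An open quantum system can regain entanglement that it has lost only if its evolution has memory~\cite{RHP}. Chiuri {\it et al.} used this fact in a photonic simulator: they detected non-Markovianity through revivals of the entanglement of formation between the system and an ancillary qubit, and related the revivals to correlations with the environment~\cite{Chiuri}. Their test is sufficient but not necessary~\cite{DeSantis19}. With a second ancilla, the negativity is known to detect every non-Markovian evolution that is invertible or acts on a qubit. Whether an entanglement measure can detect {\it all} non-Markovian evolutions was left as an open question~\cite{KRS}.

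Here we answer this question. We prove that a finite-dimensional evolution is non-Markovian if and only if it revives the entanglement of formation for some initial state of the system and two ancillas, one of which is a single qubit. We construct the state and bound the revival from below in terms of the distance from Markovianity. We also prove that the negativity does not have this property, by exhibiting a non-Markovian qutrit evolution under which neither the negativity, nor the trace distance, nor the mutual information ever increases, whatever the ancillas. As a consequence, memory is always signalled by a loss of classical correlations with the environment, but not always by a loss of total correlations.}

Consider a system $S$ of dimension $d\ge2$, initially uncorrelated with its environment $E$. Its evolution is a family of completely positive (CP), trace-preserving maps, or channels, $\Lambda_t$. Time may be continuous or stroboscopic, and the maps need not be invertible. As in Refs.~\cite{RHP,Chiuri}, the evolution is called Markovian if for all $s<t$ there is a channel ${\cal V}$ with $\Lambda_t={\cal V}\Lambda_s$. The failure of this divisibility condition is measured by the deficiency~\cite{Jencova}
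\beq\label{delta}
\delta=\tfrac12\min_{{\cal V}\ \mathrm{channel}}\|\Lambda_t-{\cal V}\Lambda_s\|_\diamond\in[0,1],
\eeq
where $\|\cdot\|_\diamond$ is the diamond norm. We add two ancillas $A$ and $B$ that do not evolve, prepare a {\it probe} state $\Omega$ of $SBA$, and follow the entanglement of $\Omega_t=\Lambda_t(\Omega)$ across the cut $SB|A$. Throughout, maps on $S$ are extended by the identity on the other systems. The helper $B$ cannot be dispensed with, since without it nothing is seen while $\Lambda_t$ is entanglement breaking~\cite{DeSantis19}.

Complete tests of divisibility are known for quantities other than entanglement. Buscemi and Datta used the guessing probabilities of ensembles~\cite{BuscemiDatta}, and De Santis and Johansson used a family of correlation measures designed for the purpose, which do not vanish on separable states~\cite{DeSantis20}. For entanglement, the strongest result we know of is that of Ko\l ody\'nski, Rana and Streltsov~\cite{KRS}. They tag two states of the system and helper with two Bell states, so that the negativity reproduces the trace norm $\|\Lambda_t(X)\|_1$ of a Hermitian operator $X$. Monotonicity of all such norms implies Markovianity for evolutions that are invertible or have a non-increasing image~\cite{CRS}, and for qubits~\cite{CC}. Whether it does so in general is a second open problem, raised in Ref.~\cite{CRS}. Rivas found a counterexample to the version without ancillas and left the version with ancillas unresolved~\cite{Rivas22}. The Heisenberg-picture analogue has recently been shown to hold in every dimension~\cite{Settimo}.

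Our main result concerns the entanglement of formation $\EOF$~\cite{BDSW}, the quantity measured in Ref.~\cite{Chiuri}. If $\delta=0$ it cannot increase from $s$ to $t$ for any probe, because ${\cal V}$ is a local operation. We prove the following converse (see Appendix). {\it For any two channels $\Lambda_s,\Lambda_t$ with $\delta>0$ there is a probe, with $A$ a qubit and $\dim B\le4d^3$, such that}
\beq\label{main}
\EOF(\Omega_t)-\EOF(\Omega_s)\ \ge\ 10^{-4}\,(\delta/d)^6 .
\eeq
{\it For the same probe, the entanglement cost obeys the same inequality, and the concurrence, the tangle and the geometric measure of entanglement all increase strictly.} Each of these measures is thus a complete witness of non-Markovianity. The bound depends on the channels only through $\delta$ and $d$, so it does not deteriorate as $\Lambda_s$ becomes singular.

The probe is built in two steps. A semidefinite programme first produces $d^2$ labelled states $\rho_x$ of $S$ and part of $B$. At time $s$ these states all contain a common positive component, which carries no information on the label $x$. At time $t$, a Bell measurement rules out a value of $x$ too reliably for a common component of that weight to exist. The label is then encoded in a state shared by $B$ and $A$. The encoding is such that a pure state saves entanglement only if it is spread almost evenly over {\it all} the labels. The common component can be assembled from these cheap states, so its shrinkage raises the cost of forming the probe.

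The choice of measure matters. Take a qutrit spanned by two polarisation states $\ket{H},\ket{V}$ and the vacuum $\ket{\emptyset}$, let $\Pi=\proj{H}+\proj{V}$, and define the channels
\beq
\begin{aligned}
{\cal J}(\rho)&=\Pi\rho\Pi+\bra{\emptyset}\rho\ket{\emptyset}\proj{H},\\
{\cal E}_w(\rho)&=w\rho+(1-w)\Tr(\rho)\proj{\emptyset}.
\end{aligned}
\eeq
Let ${\cal P}_\tau=e^{\tau{\cal L}}$ be the polarisation noise generated by ${\cal L}(\rho)=\sum_{k=1}^3\gamma_k(\sigma_k\rho\sigma_k-\rho)$, where the $\sigma_k$ are the Pauli matrices and $(\gamma_1,\gamma_2,\gamma_3)=(4,4,1)$. With $w_t=\frac12e^{5(t-2)}$, consider the continuous evolution
\beq\label{qutrit}
\Lambda_t=\begin{cases}
(1-t)\,\mathrm{id}+t{\cal J},&0\le t\le1,\\
{\cal E}_{1/t}\,{\cal J},&1\le t\le2,\\
{\cal E}_{w_t}{\cal P}_{t-2}\,{\cal J},&2\le t\le2+\frac15\ln2.
\end{cases}
\eeq
A photon is lost with probability $1/2$ and is then gradually returned while its polarisation is disturbed. {\it The evolution (\ref{qutrit}) is non-Markovian, yet $\|\Lambda_t(X)\|_1$ is non-increasing for every Hermitian operator $X$ on $S$ and any finite ancilla} (see Appendix). This settles the problem of Refs.~\cite{CRS,Rivas22} in the negative, in the smallest dimension allowed by Ref.~\cite{CC}.

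Taking for $X$ the partial transpose $\Omega^{T_A}$ shows that the negativity $N(\Omega_t)=(\|\Omega_t^{T_A}\|_1-1)/2$ never revives. The theorem of Ref.~\cite{KRS} therefore cannot be extended to all evolutions. Moreover, Frenkel's formula~\cite{Frenkel} gives the relative entropy of two states, in nats, as
\beq
D(\rho\|\sigma)=\int_{-\infty}^{\infty}\frac{\Tr[(1-u)\rho+u\sigma]_-}{|u|(u-1)^2}\,du ,
\eeq
with $\Tr X_-=(\|X\|_1-\Tr X)/2$. Hence no relative entropy revives either, and neither does the mutual information $I(SB{:}A)$. A related separation, between the ordering of channels by relative entropies and by post-processing, was found by Zhu and Wang~\cite{ZhuWang}. The memory of Eq.~(\ref{qutrit}) escapes the witnesses of Refs.~\cite{BLP,Luo,KRS} with any ancillas, while by Eq.~(\ref{main}) the entanglement of formation detects it.

For most evolutions a simpler probe makes the choice of measure irrelevant. {\it There is a probe that is separable at time $s$ and entangled at time $t$ if and only if no CP map ${\cal V}$, trace preserving or not, satisfies $\Lambda_t={\cal V}\Lambda_s$. One can then take $A$ to be a qubit, $\dim B=2d$, and $\Omega_t$ distillable} (see Appendix). When $\Lambda_s$ is invertible, this condition is just $\delta>0$. Every invertible non-Markovian evolution therefore produces the death and rebirth of entanglement for some probe.

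As an example, let $S$ be a qubit whose Bloch vector is multiplied by $1/3$ at time $s$ and by $-1/3$ at time $t$. Both channels are mixtures of Pauli gates and both break entanglement, so the test of Ref.~\cite{Chiuri} returns zero at both times. Let $B$ consist of two qubits $S'$ and $B'$, and prepare
\beq\label{four}
\Omega=\frac34\,\Phi^+_{SS'}\otimes\frac{\openone_{B'A}}{4}+\frac14\,\frac{\openone_{SS'}}{4}\otimes\Psi^-_{B'A},
\eeq
where $\Phi^\pm,\Psi^\pm$ denote the Bell projectors. This state is separable at time $s$ and has negativity $1/32$ at time $t$. In an optical setting, $S$ could be the polarisation of one photon, $B$ two additional path qubits of that photon, and $A$ the polarisation of a second photon.

We can now make the link between memory and correlations with the environment exact. Let an idle system $F$ purify the initial state of $SBAE$. Let $J(A|EF)$ be the classical correlation between $A$ and $EF$, that is, the largest average reduction of the von Neumann entropy $\mathsf{S}(A)$ achievable by measuring $EF$. As the global state is pure,
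\beq
\begin{aligned}
\EOF(\Omega_t)+J(A|EF)&=\mathsf{S}(A),\\
I(SB{:}A)+I(EF{:}A)&=2\,\mathsf{S}(A),
\end{aligned}
\eeq
where the first line is the Koashi--Winter identity~\cite{KW}, and $\mathsf{S}(A)$ is constant. Fanchini {\it et al.} used a decrease of $J$ as a sufficient sign of memory~\cite{Fanchini}. Equation~(\ref{main}) makes it necessary as well: the evolution is non-Markovian if and only if $J(A|EF)$ decreases for some probe. The corresponding statement for the total correlations $I(EF{:}A)$ is false, since they never decrease under Eq.~(\ref{qutrit}).

We have shown that the entanglement of formation with a single qubit, assisted by a helper on the side of the system, detects every departure from Markovianity in finite dimension, and that the negativity does not. These results are theoretical, and their scope should be kept in mind. As in Ref.~\cite{KRS}, the probe is tailored to the two channels being compared, although an observed revival certifies memory without any knowledge of them. The guarantee in Eq.~(\ref{main}) is numerically small, and we do not claim that its exponent or the dimension of $B$ is optimal. It also remains to be decided whether the distillable entanglement and the relative entropy of entanglement detect all non-invertible evolutions with memory. The four-qubit state of Eq.~(\ref{four}) is a natural starting point for an experiment.

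\section{Appendix}

\subsection{Entanglement measures and notation}

When $A$ is a qubit, the entanglement of a pure state is determined by the length $r$ of the Bloch vector of $A$. For a concave, strictly decreasing function $g$ on $[0,1]$ with $g(1)=0$, let
\beq
E_g(\Omega)=\min\sum_i\lambda_i\,g(r_i),
\eeq
where the minimum is over the decompositions $\Omega=\sum_i\lambda_i\proj{\psi_i}$. These convex roofs do not increase under local channels~\cite{Vidal}. The choices $g=\sqrt{1-r^2}$, $1-r^2$ and $(1-r)/2$ give the concurrence, the tangle and the geometric measure. The entanglement of formation, in bits, corresponds to
\beq\label{series}
g(r)=h\Big(\frac{1+r}{2}\Big)=1-\frac{1}{\ln2}\sum_{k\ge1}\frac{r^{2k}}{2k(2k-1)},
\eeq
with $h$ the binary entropy. The entanglement cost is $\EC(\Omega)=\lim_n\EOF(\Omega^{\otimes n})/n\le\EOF(\Omega)$~\cite{HHT}.

Below, $S'$ is a copy of $S$, $\Phi$ is the projector on $\sum_i\ket{ii}_{SS'}/\sqrt d$, and $K=d^2$. We write $U_x$ ($x=1,\dots,K$) for the Weyl unitaries on $S'$, so that the projectors $\Phi_x=U_x\Phi U_x^\dag$ form a complete Bell measurement. By Choi's theorem, a map ${\cal V}$ on $S$ is CP if and only if ${\cal V}^\dag(\Phi)\ge0$, and every positive operator on $SS'$ arises in this way.

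\subsection{Exclusion tests from non-divisible dynamics}

The first step is a variant of the comparison theorems of Refs.~\cite{BuscemiDatta,Jencova}, with state exclusion~\cite{BJOP} in place of state discrimination. We need the common component to be a positive operator, so we give a full derivation. Define
\beq\label{sdp}
\Delta=\max_{\rho,Y}\big\{d\,\Tr Y-K\,\Tr[\Phi\Lambda_t(\rho)]\big\},
\eeq
where $\rho$ is a state of $SS'$ and $Y$ is an operator on $S$ with
\beq\label{feas}
0\le Y\otimes\openone_{S'}\le\Lambda_s(\rho).
\eeq
We claim that
\beq\label{gap}
\delta^2/4\le\Delta\le1 .
\eeq
The upper bound follows by taking the trace of Eq.~(\ref{feas}).

The programme dual to Eq.~(\ref{sdp}) minimises $\epsilon\in\mathbb{R}$ over operators $Z\ge0$ on $SS'$ such that
\beq
\Tr_{S'}Z\ge d\,\openone,\qquad \epsilon\openone+K\Lambda_t^\dag(\Phi)\ge\Lambda_s^\dag(Z).
\eeq
It is strictly feasible (take $Z=2\openone$ and $\epsilon$ large), and Eq.~(\ref{feas}) is satisfied by $Y=0$. By Slater's theorem the two values coincide and the maximum is attained.

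Take any feasible pair $(\epsilon,Z)$ and write $Z=K{\cal V}^\dag(\Phi)$ with ${\cal V}$ CP. Let ${\cal D}(X)=\Tr(X)\openone/d$, so that $K{\cal D}^\dag(\Phi)=\openone$. The two constraints say that $G={\cal V}^\dag(\openone)\ge\openone$ and that
\beq
{\cal M}=\epsilon{\cal D}+\Lambda_t-{\cal V}\Lambda_s
\eeq
is CP. Therefore
\beq
0\le{\cal M}^\dag(\openone)=(1+\epsilon)\openone-\Lambda_s^\dag(G)\le\epsilon\openone .
\eeq
This gives $\epsilon\ge0$, $\Lambda_s^\dag(G)\le(1+\epsilon)\openone$, and $\|{\cal M}\|_\diamond=\|{\cal M}^\dag(\openone)\|_\infty\le\epsilon$. In particular $\|\Lambda_t-{\cal V}\Lambda_s\|_\diamond\le2\epsilon$.

The map ${\cal V}'(X)={\cal V}(G^{-1/2}XG^{-1/2})$ is a channel, and ${\cal V}(X)={\cal V}'(G^{1/2}XG^{1/2})$. Let $\ket\phi$ purify an output of $\Lambda_s$, including any reference system, and put $\ket{\phi'}=G^{1/2}\ket\phi$. Then $\langle\phi'|\phi'\rangle\le1+\epsilon$ and $\langle\phi|\phi'\rangle\ge1$, so
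\beq
\begin{aligned}
\big\|\proj{\phi'}-\proj{\phi}\big\|_1^2&=(1+\langle\phi'|\phi'\rangle)^2-4\langle\phi|\phi'\rangle^2\\
&\le4\epsilon+\epsilon^2 .
\end{aligned}
\eeq
As channels contract the trace norm, $\|{\cal V}\Lambda_s-{\cal V}'\Lambda_s\|_\diamond\le2\sqrt\epsilon+\epsilon$. Using ${\cal V}'$ in Eq.~(\ref{delta}), we find $\delta\le\sqrt\epsilon+3\epsilon/2$. If $\epsilon<\delta^2/4$, this would give $\delta<\delta/2+3\delta^2/8$, which is impossible for $0\le\delta\le1$. Equation~(\ref{gap}) follows.

\subsection{Encoding of the label}

From now on $\delta>0$, and we set
\beq
\nu=\frac{\Delta^2}{9K^3},\qquad\mu=1-\nu .
\eeq
Let $Q=LR$, where $R$ is a qubit and $L$ is a $K$-level register with basis $\ket x$ and Fourier basis $\ket{f_j}$, so that $|\langle x|f_j\rangle|^2=1/K$. Let $\bm n_j=(\cos\frac{\pi j}{K},\sin\frac{\pi j}{K},0)$ for $j=1,\dots,K$, and $\bm z=(0,0,1)$.

We define a measure-and-prepare channel ${\cal N}$ from $Q$ to $A$ by tossing a fair coin. On heads, we measure $\sigma_3$ on $R$ and, for the outcome $\pm$, prepare the Bloch vector $\pm\sqrt\mu\,\bm z$. On tails, we measure $L$ in the Fourier basis and $\sigma_1$ on $R$ and, for the outcomes $j$ and $\pm$, prepare $\pm\bm n_j$.

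For a state $\xi$ of $Q$, let $q_j$ be the probability of $\ket{f_j}$. Let $u_j$ and $v_j$ be the expectation values of $\sigma_1$ and $\sigma_3$ conditioned on that outcome, so that $u_j^2+v_j^2\le1$. The Bloch vector of ${\cal N}(\xi)$ is
\beq
\bm r(\xi)=\frac12\sum_jq_j\big(\sqrt\mu\,v_j\bm z+u_j\bm n_j\big).
\eeq
The function $e(\xi)=g(|\bm r(\xi)|)$ is concave, because $\bm r$ is linear in $\xi$ and $g$ is concave and decreasing. Put
\beq
a=g(\sqrt\mu/2),\qquad b=a-g(1/2)>0 .
\eeq
With $\ket0,\ket1$ the eigenstates of $\sigma_3$ and $\ket\pm$ those of $\sigma_1$, direct substitution gives
\beq\label{values}
e=\begin{cases}a&\text{on }\ket x\ket0\text{ and }\ket x\ket1,\\ a-b&\text{on }\ket{f_j}\ket\pm.\end{cases}
\eeq
The key property of the encoding is that, for every $\xi$ and every $x$,
\beq\label{key}
e(\xi)\ge a-b\big[K\bra x\xi_L\ket x+2\Delta/3\big].
\eeq

To prove it, let $\bm m$ be a unit vector in the equatorial plane parallel to $\sum_jq_ju_j\bm n_j$ (arbitrary if this sum vanishes), and let $c=\sum_jq_j(\bm n_j\cdot\bm m)^2$. By the Cauchy--Schwarz inequality,
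\beq\label{radius}
4|\bm r|^2\le\mu\sum_jq_jv_j^2+c\sum_jq_ju_j^2\le\max\{\mu,c\}\le1 .
\eeq
If $c\le\mu$, then $e(\xi)\ge a$ and Eq.~(\ref{key}) holds.

Suppose instead that $c>\mu$. The lines spanned by the $\bm n_j$ are separated by angles of at least $\pi/K$. If $j_*$ labels a line closest to $\bm m$, every other $j$ has $1-(\bm n_j\cdot\bm m)^2\ge\sin^2\frac{\pi}{2K}\ge1/K^2$. With $q=q_{j_*}$ we obtain $\nu>1-c\ge(1-q)/K^2$, that is,
\beq\label{conc}
K(1-q)<\Delta^2/9 .
\eeq
Up to a phase, $\sqrt K\ket x=\ket{f_{j_*}}+\sqrt{K-1}\ket\chi$ with $\ket\chi$ a unit vector orthogonal to $\ket{f_{j_*}}$, and $\bra\chi\xi_L\ket\chi\le1-q$. The triangle inequality for the seminorm $\bra\cdot\xi_L\ket\cdot^{1/2}$ gives
\beq
\sqrt{K\bra x\xi_L\ket x}\ge\sqrt q-\sqrt{(K-1)(1-q)} .
\eeq
The right-hand side is positive by Eq.~(\ref{conc}). Squaring and using $q+(K-1)(1-q)\ge1$,
\beq
K\bra x\xi_L\ket x\ge1-2\sqrt{K(1-q)}\ge1-2\Delta/3 .
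\eeq
The bracket in Eq.~(\ref{key}) is thus at least $1$, while $e(\xi)\ge a-b$ by Eq.~(\ref{radius}). This proves Eq.~(\ref{key}).

\subsection{Revival of the entanglement of formation}

Let $W:Q\to B'A$ be a Stinespring isometry of ${\cal N}$. We can take $\dim B'\le2\dim Q=4d^2$, so that $B=S'B'$ has dimension at most $4d^3$. Let $(\rho,Y)$ be optimal in Eq.~(\ref{sdp}), and put $y=d\,\Tr Y$ and $\rho_x=U_x\rho U_x^\dag$. The probe is
\beq\label{probe}
\Omega=W\,\Xi\,W^\dag,\qquad \Xi=\frac1K\sum_x\rho_x\otimes\proj{x}_L\otimes\frac{\openone_R}{2}.
\eeq
Since $W$ does not act on $S$, we have $\Omega_t=W\Xi_tW^\dag$ with $\Xi_t=\Lambda_t(\Xi)$. Every vector in a decomposition of $\Omega_t$ lies in the range of $W$, and the state of $A$ in $W\ket\psi$ is ${\cal N}(\psi_Q)$. Hence, as in Ref.~\cite{MSW}, $E_g(\Omega_t)$ is the least average of $e(\psi_Q)$ over the decompositions of $\Xi_t$ into pure states $\ket\psi$ of $SS'Q$. The same holds at time $s$.

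We first bound the entanglement at time $s$ from above. As $Y\otimes\openone$ commutes with $U_x$, Eq.~(\ref{feas}) shows that $\Theta_x=\Lambda_s(\rho_x)-Y\otimes\openone$ is positive, and
\beq
\Xi_s=Y\otimes\openone_{S'}\otimes\frac{\openone_Q}{2K}+\frac1K\sum_x\Theta_x\otimes\proj x\otimes\frac{\openone_R}{2}.
\eeq
The first term has trace $y$ and is a mixture of product states whose $Q$ factor is $\ket{f_j}\ket\pm$. The second has trace $1-y$ and is a mixture of product states whose $Q$ factor is $\ket x\ket0$ or $\ket x\ket1$. By Eq.~(\ref{values}),
\beq\label{upper}
E_g(\Omega_s)\le a-by .
\eeq

For the lower bound at time $t$, let $\zeta$ be any state of $SS'Q$. The Bell measurement on $SS'$ decomposes $\zeta_Q$ into conditional states $\xi_x$. We apply Eq.~(\ref{key}) to each $\xi_x$ with its own label $x$ and use the concavity of $e$. With $T=\sum_x\Phi_x\otimes\proj x\otimes\openone_R$, this gives
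\beq\label{affine}
e(\zeta_Q)\ge\Gamma(\zeta)\equiv a-b\big[K\,\Tr(T\zeta)+2\Delta/3\big].
\eeq
As $\Gamma$ is affine, its average over any decomposition of $\Xi_t$ is $\Gamma(\Xi_t)$. Moreover, $K\,\Tr(T\Xi_t)=K\,\Tr[\Phi\Lambda_t(\rho)]=y-\Delta$. Therefore
\beq\label{lower}
E_g(\Omega_t)\ge\Gamma(\Xi_t)=a-by+b\Delta/3 .
\eeq

Equations~(\ref{upper}) and (\ref{lower}) show that every $E_g$ increases by at least $b\Delta/3>0$, for a probe that does not depend on $g$. For the entanglement of formation, the first term of the series in Eq.~(\ref{series}) gives $b\ge\nu/(8\ln2)$. By Eq.~(\ref{gap}),
\beq
\frac{b\Delta}{3}\ge\frac{\Delta^3}{216\,K^3\ln2}\ge\frac{\delta^6}{13824\,d^6\ln2}.
\eeq
Since $13824\ln2<10^4$, this proves Eq.~(\ref{main}).

\subsection{Revival of the entanglement cost}

At time $s$ we have $\EC(\Omega_s)\le\EOF(\Omega_s)\le a-by$. At time $t$ we adapt the additivity argument for entanglement-breaking channels~\cite{Shor,VDC}. Let $\ket\psi$ be a pure state of $n$ copies of $SS'Q$. The entanglement of $W^{\otimes n}\ket\psi$ is the entropy of the output of ${\cal N}^{\otimes n}$. Let $M_i$ be the classical record (coin and outcomes) of the $i$th use of ${\cal N}$. The qubits $A_{<i}$ are prepared from the records $M_{<i}$, so the chain rule and data processing give
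\beq
\mathsf{S}(A_1\cdots A_n)=\sum_i\mathsf{S}(A_i|A_{<i})\ge\sum_i\mathsf{S}(A_i|M_{<i}).
\eeq
The $i$th term on the right is the average of $e(\zeta_Q)$ over the states $\zeta$ of the $i$th copy conditioned on $M_{<i}$. These states average to the marginal $\psi^{(i)}$ of that copy, so by Eq.~(\ref{affine}) the term is at least $\Gamma(\psi^{(i)})$. Averaging over any decomposition of $\Xi_t^{\otimes n}$ yields $\EOF(\Omega_t^{\otimes n})\ge n\Gamma(\Xi_t)$. Hence $\EC(\Omega_t)\ge a-by+b\Delta/3$, and Eq.~(\ref{main}) holds for $\EC$.

\subsection{Memory without revivals of the trace norm}

Let ${\cal P}(X)=\sum_{k=0}^3p_k\sigma_kX\sigma_k$ be a qubit Pauli channel, with $\sigma_0=\openone$ and all $p_k>0$. We first show that, for every Hermitian $X$ on the qubit and an ancilla,
\beq\label{pauli}
\|{\cal P}(X)\|_1\le(1-\eta)\|X\|_1+\eta\|\Tr_SX\|_1
\eeq
whenever $0\le\eta\le8/\sum_kp_k^{-1}$. In terms of $\kappa=\frac1{16}\sum_kp_k^{-1}\ge1$, the condition reads $2\kappa\eta\le1$.

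Let $P$ project on the positive part of ${\cal P}(X)$, and set $P_k=\sigma_kP\sigma_k$ and $M=\sum_kp_kP_k$. Then $\|{\cal P}(X)\|_1=\Tr[(2M-\openone)X]$. The uniform average of the $P_k$ acts on the ancilla alone: $\frac14\sum_kP_k=\openone_S\otimes\frac12\Tr_SP\equiv C$. For every vector $v$,
\beq
\|Cv\|^2\le\frac1{16}\Big(\sum_k\|P_kv\|\Big)^2\le\kappa\sum_kp_k\|P_kv\|^2 .
\eeq
Thus $C^2\le\kappa M$. The same argument applied to $\openone-P$ gives $(\openone-C)^2\le\kappa(\openone-M)$. Now define
\beq
C'=C^2\big[C^2+(\openone-C)^2\big]^{-1},
\eeq
which also acts on the ancilla alone. The operator in brackets is at least $\openone/2$, so $0\le C'\le2C^2$ and $0\le\openone-C'\le2(\openone-C)^2$. It follows that
\beq
\eta C'\le M,\qquad\eta(\openone-C')\le\openone-M .
\eeq
Consequently $M'=(M-\eta C')/(1-\eta)$ satisfies $0\le M'\le\openone$, and
\beq
2M-\openone=(1-\eta)(2M'-\openone)+\eta(2C'-\openone).
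\eeq
Both $2M'-\openone$ and $2C'-\openone$ have norm at most one. Taking the trace against $X$ proves Eq.~(\ref{pauli}).

We turn to the evolution (\ref{qutrit}). It is divisible into channels on $[0,2]$, because ${\cal J}^2={\cal J}$ and ${\cal E}_w{\cal E}_{w'}={\cal E}_{ww'}$, so no trace norm increases there. In the last stage, take $2\le s<t$ and put $\tau=t-s$ and $\eta=1-w_s/w_t=5\tau+O(\tau^2)$. The probabilities of ${\cal P}_\tau$ are $p_0=1-O(\tau)$ and $p_k=\gamma_k\tau+O(\tau^2)$ for $k=1,2,3$. Hence $4p_3=4\tau+O(\tau^2)$ and $8/\sum_kp_k^{-1}=16\tau/3+O(\tau^2)$. All these quantities depend on $\tau$ only, so there is a $\tau_0>0$, independent of $s$, such that
\beq\label{window}
4p_3<\eta<8\Big/\sum_kp_k^{-1}\qquad(0<\tau<\tau_0).
\eeq

For a Hermitian $X$ on the qutrit and an ancilla, let $X'={\cal P}_{s-2}{\cal J}(X)$. The polarisation and vacuum blocks are orthogonal, so
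\beq
\begin{aligned}
\|\Lambda_s(X)\|_1&=w_s\|X'\|_1+(1-w_s)\|\Tr_SX'\|_1,\\
\|\Lambda_t(X)\|_1&=w_t\|{\cal P}_\tau(X')\|_1+(1-w_t)\|\Tr_SX'\|_1 .
\end{aligned}
\eeq
As $w_t(1-\eta)=w_s$, Eqs.~(\ref{pauli}) and (\ref{window}) give $\|\Lambda_t(X)\|_1\le\|\Lambda_s(X)\|_1$ for $\tau<\tau_0$. Subdividing longer intervals extends this to all $s<t$.

It remains to show that the evolution is non-Markovian. The obstruction is the Doeblin condition for obtaining a channel from an erasure channel~\cite{Hirche}. Suppose that $\Lambda_t={\cal V}\Lambda_s$ for a channel ${\cal V}$, with $s=2$ and $0<\tau<\tau_0$, and let $\omega={\cal V}(\proj\emptyset)$. We apply both sides to the polarisation Bell state $\Phi^+$ and drop the positive term $w_s{\cal V}(\Phi^+)$, obtaining
\beq
(1-w_s)\,\omega\otimes\frac\openone2\le w_t{\cal P}_\tau(\Phi^+)+(1-w_t)\proj\emptyset\otimes\frac\openone2 .
\eeq
The trace against $\proj\emptyset\otimes\openone$ gives $(1-w_s)\Tr(\Pi\omega)\ge w_t-w_s=w_t\eta$. The trace against $\Phi^-$ gives $(1-w_s)\Tr(\Pi\omega)\le4w_tp_3$. Thus $\eta\le4p_3$, which contradicts Eq.~(\ref{window}).

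\subsection{Probes for the death and rebirth of entanglement}

A local CP map takes sums of positive product operators to sums of the same kind. If $\Lambda_t={\cal V}\Lambda_s$ with ${\cal V}$ CP, a probe that is separable at $s$ is therefore separable at $t$.

Suppose instead that $\Lambda_t$ lies outside the convex cone $\{{\cal V}\Lambda_s:{\cal V}\text{ CP}\}$. This cone is closed. Indeed, we may precede ${\cal V}$ by the projection on the support of $\Lambda_s(\openone)$ without changing ${\cal V}\Lambda_s$. Then $\Tr\,{\cal V}\Lambda_s(\openone)\ge\lambda\,\Tr\,{\cal V}(\openone)$, with $\lambda$ the smallest non-zero eigenvalue of $\Lambda_s(\openone)$, so a convergent sequence in the cone comes from a bounded sequence of CP maps.

Every real linear functional on Hermiticity-preserving maps has the form $\Lambda\mapsto\Tr[\Phi\Lambda(X)]$ with $X$ Hermitian on $SS'$. By the separation theorem, there is an $X$ such that $\Tr[\Phi\Lambda_t(X)]<0\le\Tr[{\cal V}^\dag(\Phi)\Lambda_s(X)]$ for all CP maps ${\cal V}$. Thus
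\beq
\Lambda_s(X)\ge0,\qquad\Lambda_t(X)\not\ge0 ,
\eeq
which is a form of the extension lemma used in Ref.~\cite{CRS}. We rescale $X$ so that $X\ge-\openone$. With $B'$ and $A$ two qubits and $B=S'B'$, the operator
\beq\label{rebirth}
\Omega=\frac{\openone_{SS'}\otimes(\openone+2\Psi^-)_{B'A}+X\otimes\openone_{B'A}}{6d^2+4\,\Tr X}
\eeq
is then a state.

The factor $\openone+2\Psi^-=\frac12\sum_{k=1}^3(\openone-\sigma_k\otimes\sigma_k)$ is a sum of product projectors; it is proportional to the Werner state on the boundary of the separable set~\cite{Werner}. Since $\Lambda_s(X)\ge0$, the state $\Omega_s$ is separable across $SB|A$. On the other hand, $(\openone+2\Psi^-)^{T_A}=2(\openone-\Phi^+)$, so
\beq
\Omega_t^{T_A}=\frac{\Lambda_t(2\openone+X)\otimes(\openone-\Phi^+)+\Lambda_t(X)\otimes\Phi^+}{6d^2+4\,\Tr X}.
\eeq
The first term is positive and orthogonal to the second. Hence
\beq\label{neg}
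N(\Omega_t)=\frac{\Tr[\Lambda_t(X)]_-}{6d^2+4\,\Tr X}>0 .
\eeq
When one party holds a qubit, every state with a non-positive partial transpose is distillable~\cite{DCLB}, which completes the proof.

If $\Lambda_s$ is invertible, the only candidate for ${\cal V}$ is $\Lambda_t\Lambda_s^{-1}$, which preserves the trace. It fails to be CP exactly when $\delta>0$, and one can then take $X$ to be a positive multiple of $\Lambda_s^{-1}(\Phi)$. In the qubit example of the main text, $X=6\Phi^+-\openone$ has $\Tr X=2$, $\Lambda_s(X)=2\Phi^+$ and $\Lambda_t(X)=\openone-2\Phi^+$. Equation~(\ref{rebirth}) reduces to Eq.~(\ref{four}), and Eq.~(\ref{neg}) gives $N(\Omega_t)=1/32$.

\end{document}
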